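\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[One measure for two endpoint counterexamples]{One Cantor Measure for Two
Beurling--Carleson Endpoint Counterexamples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H10, 35J91; Secondary 30J15, 31A05}
\keywords{Beurling--Carleson set, Cantor measure, singular inner function,
nearly maximal solution, Harnack's inequality}

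\begin{document}
\begin{abstract}
We give a short elementary proof of two endpoint theorems of Fang and He.
Let $m>3$, $\alpha=\frac{m-3}{m-1}$ and $s=\frac2{m+1}$. We show that one binary
Cantor measure $\mu$, carried by an $\alpha$-Beurling--Carleson set, serves for
both: if $0<\nu\le\mu$, then $S_\nu'\notin H^s$, and no nearly maximal solution
of $\Delta u=(u_+)^m$ has deficiency measure $\nu$. Both conclusions come from
the same counting lemma. In the elliptic problem, Chebyshev's inequality and one
application of the classical Harnack inequality replace minimal thinness, the
Fatou--Na\"\i m--Doob theorem, Harnack chains and a Moran construction.
\end{abstract}

\maketitle

\section{Introduction}
Given $0<\eta<1$, an $\eta$-Beurling--Carleson set is a closed set $E\subset\T$
of length zero whose complementary arcs $J$ satisfy
\[
\sum_J|J|^\eta<\infty;
\]
the name refers to \cite{Beu40,Car52}. A finite positive measure belongs to
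$\calM_\eta(\T)$ when countably many such sets carry all of its mass. Fang and He
\cite{FH26} recently answered two endpoint questions about these sets, both
arising from the work of Ivrii and Nicolau \cite{IN24}. This note derives their
two theorems from a single estimate.

The first question concerns the singular inner function
\[
S_\nu(z)=\exp\!\left(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\right)
\]
of a positive singular measure $\nu$. Membership of $S_\nu'$ in Hardy spaces was
studied in \cite{AC74,Ahe79,Cul71}. For $0<s<\frac12$, it is shown in
\cite[Section~5]{IN24} that $S_\nu'\in H^s$ whenever $\nu$ is supported on an
$\eta$-Beurling--Carleson set with $\eta<(1-2s)/(1-s)$. At the endpoint this can
fail for all nonzero submeasures of a given measure at once.

\begin{theorem}[{\cite[Theorem~1.1]{FH26}}]\label{thm:analytic}
For $0<s<\frac12$ and $\theta=(1-2s)/(1-s)$, some $\theta$-Beurling--Carleson set
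supports a nonatomic singular probability measure $\mu$ such that
\[
S_\nu'\notin H^s\qquad\text{whenever }0<\nu\le\mu.
\]
\end{theorem}

The second question concerns the equation
\begin{equation}\label{eq:pde}
\Delta u=(u_+)^m\qquad\text{in }\D,\qquad m>3.
\end{equation}
It is classical \cite{Kel57,Oss57,BM92} that \eqref{eq:pde} has a solution $U$
which dominates every other solution, and that
\begin{equation}\label{eq:U}
U(z)\asymp(1-|z|)^{-2/(m-1)}\qquad\text{as }|z|\to1.
\end{equation}
In the terminology of \cite{IN24}, a solution $u$ is \emph{nearly maximal} when
the measures $(U-u)(r\xi)\,|d\xi|$ have bounded mass as $r\to1$, and their
weak-$*$ limit is the \emph{deficiency measure} of $u$. Let $\Def_m$ be the set of
all deficiency measures. With $\alpha=(m-3)/(m-1)$, \cite[Theorem~1.3]{IN24}
states that
\begin{equation}\label{eq:IN}
\bigcup_{\beta<\alpha}\calM_\beta(\T)\subset\Def_m\subset\calM_\alpha(\T).
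\end{equation}
Ivrii and Nicolau asked whether the second inclusion is an equality.

\begin{theorem}\label{thm:elliptic}
For $m>3$ and $\alpha=(m-3)/(m-1)$, some $\alpha$-Beurling--Carleson set supports
a nonatomic probability measure $\mu$ such that
\[
\nu\notin\Def_m\qquad\text{whenever }0<\nu\le\mu.
\]
In particular $\mu\notin\Def_m$, and the inclusion $\Def_m\subset\calM_\alpha(\T)$
is strict.
\end{theorem}

The case $\nu=\mu$ is \cite[Theorem~1.2]{FH26}. Our argument covers submeasures
with no additional work. It uses \eqref{eq:U} and textbook facts on subharmonic
functions; \eqref{eq:IN} is quoted only to identify the inclusion that turns out
to be strict.

\subsection*{Ideas of the proofs and organization}
We use the Cantor measure of \cite[Section~3]{FH26}, which is adapted from
\cite[Lemmas~5.4--5.5]{IN24}; symmetric Cantor measures appear in this subject
already in \cite{Ahe79}. The original proof of Theorem~\ref{thm:analytic} is
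short, and ours is a variant of it. The main simplification is that the same
measure and the same estimate also prove Theorem~\ref{thm:elliptic}, which in
\cite[Sections~5--8]{FH26} has a separate construction and a much longer proof.

From that proof we keep the general plan: bound $v=U-u$ from below, spread the
bound by a Harnack inequality, and contradict the finiteness of
$\int_\D(1-|z|)\Delta v\,dA$. The first two steps are done differently.

First, Fang and He compare $v$ with the Poisson integral of its trace by means of
minimal thinness and the Fatou--Na\"\i m--Doob theorem. But the comparison is
needed on only one circle at a time, and there only on a fixed proportion of the
relevant arcs. The difference of the two functions tends to zero in $L^1$, so
Chebyshev's inequality suffices.

Second, they spread the bound sideways, along Harnack chains for a linearized
equation, into gaps designed for the purpose. We move along the radius instead.
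Since $u$ and $v$ are both subharmonic, Harnack's inequality for harmonic
functions is enough. The gain is a power of the density $\mu(I)/|I|^\alpha$ rather
than its logarithm, and this is why the binary Cantor set works.

Section~\ref{sec:construction} contains the measure and the common estimate.
Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:analytic}, and
Theorem~\ref{thm:elliptic} in Sections~\ref{sec:prelim}--\ref{sec:elliptic}.
Section~\ref{sec:log} records a logarithmic refinement of both.

\subsection*{Notation and conventions}
Throughout, we fix $0<\gamma<1$ and put
\begin{equation}\label{eq:parameters}
s=\frac{\gamma}{1+\gamma},\qquad m=1+\frac2\gamma,
\qquad\text{so that}\qquad\theta=\alpha=1-\gamma.
\end{equation}
Every $s\in(0,\frac12)$ and every $m>3$ arises in this way. Both $|F|$ and
$|d\xi|$ refer to arc length on $\T$, of total mass $2\pi$, and $dA$ is area
measure. Solutions of \eqref{eq:pde} are of class $C^2$. The notation
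$0<\nu\le\mu$ means that $\nu$ is a nonzero positive Borel measure dominated by
$\mu$. Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on
$\gamma$ and $\nu(\T)$, but not on the generation $n$. Finally,
\[
K_\nu(z)=\int_\T\frac{d\nu(\zeta)}{|\zeta-z|^2}\quad(|z|\le1),
\qquad
P\nu(z)=\frac{1-|z|^2}{2\pi}\,K_\nu(z)\quad(|z|<1).
\]

\section{The construction and a kernel estimate}\label{sec:construction}
Take $\eps_n=1/(n+1)$ for $n\ge0$, or any other nonincreasing sequence in $(0,1]$
with
\begin{equation}\label{eq:series}
\sum_n\eps_n^{1+\gamma}<\infty,\qquad\sum_n\eps_n=\infty.
\end{equation}
Define lengths $L_n$ and depths $t_n$ by
\[
2^nL_n^\alpha=\eps_n^{1+\gamma},\qquad t_n=\eps_nL_n.
\]
Then $L_0\le1$ and $L_{n+1}\le2^{-1/\alpha}L_n<L_n/2$. Moreover,
\begin{equation}\label{eq:scales}
2^nL_n=\eps_nt_n^\gamma,\qquad 2^nL_n^2=t_n^{1+\gamma},\qquad t_{n+1}<t_n/2.
\end{equation}

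Generation $0$ consists of one closed arc of length $L_0$. To obtain generation
$n+1$, replace each arc of generation $n$ by its two closed end subarcs of length
$L_{n+1}$. Let $E$ be the resulting Cantor set, and let $\mu$ be the probability
measure on $E$ that gives mass $2^{-n}$ to each of the $2^n$ arcs of generation
$n$. Then $\mu$ has no atoms, and it is singular because $|E|\le2^nL_n\to0$. Apart
from the outer arc, the complement of $E$ consists of $2^n$ gaps of length
$L_n-2L_{n+1}$ for each $n\ge0$. Hence
\[
\sum_J|J|^\alpha\le(2\pi)^\alpha+\sum_n2^nL_n^\alpha
=(2\pi)^\alpha+\sum_n\eps_n^{1+\gamma}<\infty,
\]
and $E$ is an $\alpha$-Beurling--Carleson set.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
If $0<\nu\le\mu$, there are closed sets $F_n\subset\T$ with
$|F_n|\gtrsim\eps_nt_n^\gamma$ such that
\[
K_\nu(r\xi)\gtrsim t_n^{-1-\gamma}\qquad(\xi\in F_n,\ 1-L_n\le r\le1).
\]
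\end{lemma}

\begin{proof}
Put $a=\nu(\T)/2$, and let $F_n$ be the union of the arcs $I$ of generation $n$
with $\nu(I)\ge a2^{-n}$. The other arcs have total $\nu$-mass at most $a$, so
$\nu(F_n)\ge a$. Since $\nu(I)\le2^{-n}$, the set $F_n$ consists of at least $a2^n$
arcs, and $|F_n|\ge a2^nL_n$. If $\xi$ and $\zeta$ lie in the same one of these
arcs, then $|\zeta-r\xi|\le2L_n$. Thus $K_\nu(r\xi)\ge a2^{-n}/(4L_n^2)$. Now use
\eqref{eq:scales}.
\end{proof}

\section{Proof of the analytic counterexample}\label{sec:analytic}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $0<\nu\le\mu$. Near each $\xi\in\T\setminus E$ the function $S_\nu$ is
analytic, and $|S_\nu(\xi)|=1$. Differentiating, and using
$(\zeta-\xi)^2=-\zeta\xi|\zeta-\xi|^2$ for $\zeta\in\T$, we get the formula
$|S_\nu'(\xi)|=2K_\nu(\xi)$ of Ahern and Clark \cite{AC74}. By Fatou's lemma it is
therefore enough to show that $K_\nu\notin L^s(\T)$.

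If $\xi\in F_N$, then \eqref{eq:scales}, Lemma~\ref{lem:kernel} and
$(1+\gamma)s=\gamma$ give
$\sum_{n\le N}t_n^{-\gamma}\lesssim t_N^{-\gamma}\lesssim K_\nu(\xi)^s$.
Hence $K_\nu^s\gtrsim\sum_nt_n^{-\gamma}\mathbf 1_{F_n}$ on $\T$, and
\[
\int_\T K_\nu(\xi)^s\,|d\xi|\gtrsim\sum_nt_n^{-\gamma}|F_n|
\gtrsim\sum_n\eps_n=\infty.\qedhere
\]
\end{proof}

\section{Preliminaries and a radial estimate}\label{sec:prelim}
Let $u$ be a nearly maximal solution with deficiency measure $\nu$, and write
$v=U-u\ge0$. Both $u$ and $v$ are subharmonic, because
\[
\Delta u=(u_+)^m\ge0,\qquad\Delta v=(U_+)^m-(u_+)^m\ge0.
\]
For $0<R<1$, let
\[
h_R(z)=\frac1{2\pi}\int_\T\frac{R^2-|z|^2}{|R\zeta-z|^2}\,v(R\zeta)\,|d\zeta|
\qquad(|z|<R)
\]
be the harmonic function with boundary values $v$ on $|z|=R$. The maximum
principle gives $0\le v\le h_R$.

The first lemma is standard; compare \cite[Lemma~8.4]{IN24} and
\cite[Lemmas~5.2--5.3]{FH26}.

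\begin{lemma}[Poisson majorant and energy bound]\label{lem:standard}
We have $v\le P\nu$ in $\D$,
\begin{equation}\label{eq:L1}
\lim_{r\to1}\int_\T(P\nu-v)(r\xi)\,|d\xi|=0,
\end{equation}
and
\begin{equation}\label{eq:energy}
\int_\D(1-|z|)\,\Delta v\,dA<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Since $v(R\zeta)\,|d\zeta|\to\nu$ weak-$*$ as $R\to1$, we have $h_R(z)\to P\nu(z)$
for each $z\in\D$, and so $v\le P\nu$. The integral in \eqref{eq:L1} equals
$\nu(\T)-\int_\T v(r\xi)\,|d\xi|$, which tends to zero. By Green's formula,
\[
\int_{|z|<R}\log\frac R{|z|}\,\Delta v\,dA=\int_\T v(R\xi)\,|d\xi|-2\pi v(0).
\]
The right side stays bounded as $R\to1$. Monotone convergence and
$1-|z|\le\log(1/|z|)$ give \eqref{eq:energy}.
\end{proof}

The second lemma says that a large value of $v$ forces $u$ to be negative farther
out on the same radius.

\begin{lemma}[Radial estimate]\label{lem:radial}
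There is a constant $C_0=C_0(m)>0$ such that, for $\xi\in\T$ and $0<t\le L\le1$,
\[
u\bigl((1-t)\xi\bigr)\le C_0t^{-\gamma}-\frac t{4L}\,v\bigl((1-L)\xi\bigr).
\]
\end{lemma}

\begin{proof}
Take $R=1-t/2$. The function $u+h_R$ is subharmonic in $|z|<R$ and equals $U$ on
$|z|=R$. By \eqref{eq:U}, the continuity of $U$ and the maximum principle,
\[
u+h_R\le C_0t^{-\gamma}\qquad\text{in }|z|<R.
\]
The open disk with center $(1-L)\xi$ and radius $L-t/2$ lies in $|z|<R$, and the
point $(1-t)\xi$ is at distance $L-t$ from its center. Harnack's inequality in
this disk gives
\[
h_R\bigl((1-t)\xi\bigr)
\ge\frac{(L-t/2)-(L-t)}{(L-t/2)+(L-t)}\,h_R\bigl((1-L)\xi\bigr)
\ge\frac t{4L}\,v\bigl((1-L)\xi\bigr).
\]
The two displays together prove the lemma.
\end{proof}

\section{Proof of the elliptic counterexample}\label{sec:elliptic}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $\mu$ be the measure of Section~\ref{sec:construction}. Suppose that
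$0<\nu\le\mu$ and that $\nu$ is the deficiency measure of a nearly maximal
solution $u=U-v$. By Lemma~\ref{lem:kernel}, there is $b>0$, independent of $n$,
such that $P\nu((1-L_n)\xi)\ge2bL_nt_n^{-1-\gamma}$ for $\xi\in F_n$. Put
\[
G_n=\bigl\{\xi\in F_n:\ v\bigl((1-L_n)\xi\bigr)\ge bL_nt_n^{-1-\gamma}\bigr\}.
\]
The function $(P\nu-v)((1-L_n)\xi)$ is nonnegative on $\T$, and on
$F_n\setminus G_n$ it exceeds $bL_nt_n^{-1-\gamma}=b/(\eps_nt_n^\gamma)$.
Chebyshev's inequality and \eqref{eq:L1} give
$|F_n\setminus G_n|=o(\eps_nt_n^\gamma)$. Since $|F_n|\gtrsim\eps_nt_n^\gamma$,
\begin{equation}\label{eq:Gn}
|G_n|\gtrsim\eps_nt_n^\gamma\qquad\text{for all large }n.
\end{equation}

Define $\kappa>0$ by $b\kappa^{1+\gamma}=4C_0$. For large $n$ we have
$2\kappa t_n\le L_n\le\frac12$, because $t_n/L_n=\eps_n\to0$. For such $n$ let
\[
Q_n=\{(1-t)\xi:\ \xi\in G_n,\ \kappa t_n\le t\le2\kappa t_n\}.
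\]
At each point of $Q_n$, Lemma~\ref{lem:radial} with $L=L_n$ yields
\[
u\bigl((1-t)\xi\bigr)
\le t^{-\gamma}\Bigl(C_0-\frac b4\,(t/t_n)^{1+\gamma}\Bigr)\le0.
\]
Thus, for large $n$, we have $\Delta v=U^m\asymp t^{-\gamma-2}$ on $Q_n$, by
\eqref{eq:U} and $\gamma m=\gamma+2$. Together with \eqref{eq:Gn}, this gives
\[
\int_{Q_n}(1-|z|)\,\Delta v\,dA
\gtrsim|G_n|\int_{\kappa t_n}^{2\kappa t_n}\frac{dt}{t^{1+\gamma}}
\asymp|G_n|\,t_n^{-\gamma}\gtrsim\eps_n.
\]
The sets $Q_n$ are pairwise disjoint, since $t_{n+1}<t_n/2$. As
$\sum_n\eps_n=\infty$, this contradicts \eqref{eq:energy}. Hence
$\nu\notin\Def_m$. Taking $\nu=\mu$ shows that
$\mu\in\calM_\alpha(\T)\setminus\Def_m$.
\end{proof}

\section{A logarithmic refinement}\label{sec:log}
The sequence used in \cite[Corollary~4.1]{FH26} also satisfies \eqref{eq:series}.
We therefore recover that corollary and obtain its elliptic counterpart.

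\begin{corollary}
With the parameters related by \eqref{eq:parameters}, Theorems~\ref{thm:analytic}
and~\ref{thm:elliptic} hold for one and the same measure $\mu$, supported on a
closed null set whose complementary arcs satisfy
\[
\sum_J|J|^\alpha\Bigl(\log\frac{2\pi e}{|J|}\Bigr)^\gamma<\infty.
\]
\end{corollary}

\begin{proof}
Run the construction with $\eps_n=1/((n+2)\log(n+2))$. The $2^n$ gaps removed from
generation $n$ have length $L_n-2L_{n+1}\asymp L_n$, and $\log(1/L_n)\lesssim n+2$.
So the sum is at most a constant multiple of
\[
1+\sum_n\eps_n^{1+\gamma}(n+2)^\gamma
=1+\sum_n\frac1{(n+2)(\log(n+2))^{1+\gamma}}<\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahe79}
P.~Ahern,
\emph{The mean modulus and the derivative of an inner function},
Indiana Univ. Math. J. \textbf{28} (1979), no.~2, 311--347.

\bibitem{AC74}
P.~R. Ahern and D.~N. Clark,
\emph{On inner functions with $H^p$ derivative},
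Michigan Math. J. \textbf{21} (1974), 115--127.

\bibitem{BM92}
C.~Bandle and M.~Marcus,
\emph{``Large'' solutions of semilinear elliptic equations: existence,
uniqueness and asymptotic behaviour},
J. Anal. Math. \textbf{58} (1992), 9--24.

\bibitem{Beu40}
A.~Beurling,
\emph{Ensembles exceptionnels},
Acta Math. \textbf{72} (1940), 1--13.

\bibitem{Car52}
L.~Carleson,
\emph{Sets of uniqueness for functions regular in the unit circle},
Acta Math. \textbf{87} (1952), 325--345.

\bibitem{Cul71}
M.~R. Cullen,
\emph{Derivatives of singular inner functions},
Michigan Math. J. \textbf{18} (1971), no.~3, 283--287.

\bibitem{FH26}
P.~C. Fang and Y.~He,
\emph{Beurling--Carleson endpoint counterexamples: singular inner functions and
a semilinear equation},
preprint (2026), arXiv:2608.08715.

\bibitem{IN24}
O.~Ivrii and A.~Nicolau,
\emph{Beurling--Carleson sets, inner functions and a semilinear equation},
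Anal. PDE \textbf{17} (2024), no.~7, 2585--2618.

\bibitem{Kel57}
J.~B. Keller,
\emph{On solutions of $\Delta u=f(u)$},
Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem{Oss57}
R.~Osserman,
\emph{On the inequality $\Delta u\ge f(u)$},
Pacific J. Math. \textbf{7} (1957), no.~4, 1641--1647.
\end{thebibliography}
\end{document}
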